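# Multipole states of every order in a dipolar condensate with a two-dimensional trap: existence, energy ordering, and instability against axial shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the extended Gross–Pitaevskii equation for a dipolar condensate that is free along the polarization axis and is held transversely by a harmonic trap with a Gaussian hill. Recent simulations found multipole droplets with $2S$ lobes up to $S=6$, the higher orders requiring a tall hill and a large molecule number $N$. We prove that such states exist for every $S$, every $N$ and every hill height, if and only if the dipolar length exceeds the contact scattering length. They are stable against perturbations that preserve their nodal planes. Their energies increase strictly with $S$, so the two-lobe state is never the ground state. We then show that no multipole is a local energy minimum: every relative axial displacement of the lobes lowers the energy, and the Hessian has at least $2S-1$ negative directions. A one-body criterion turns this into exponential and nonlinear instability. The criterion holds for self-bound lobes in a sufficiently shallow trap. There the growth rate is asymptotically at least an explicit multiple of the trap frequency $\omega$, equal to $\sqrt3\,\omega$ for two lobes.

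## I. Introduction

Quantum droplets (QDs) form when mean-field attraction is balanced by the Lee–Huang–Yang (LHY) repulsion due to quantum fluctuations [1]. They have been observed in gases of magnetic atoms [2] and of polar molecules [3], where the dipole–dipole interaction (DDI) is much stronger.

Ring-shaped traps allow QDs with several lobes. Multipoles, whose adjacent lobes have opposite signs, were computed in toroidal traps without [4] and with [5] the DDI. For a purely transverse trap, Adhikari reported metastable two- and four-droplet states [6]. In that geometry, Sanjay, Saravana Veni and Malomed [7] obtained multipoles with $2S$ lobes by imaginary-time propagation. They reached $S=6$, with thresholds in $N$ for the higher orders. Under a tall hill they found the $S=1,2$ states stable up to $N=10^4$ in simulations lasting a few milliseconds. They also reported that the $S=1$ state becomes the ground state at low $N$.

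The closest rigorous work concerns other settings. Luo and Stylianou constructed ground states of the same equation in free space [8]; see also Ref. [9]. Bellazzini *et al.* treated ground states of the local equation with partial confinement [10]. Shan, Shuai and Wu obtained solutions with $2S$ nodal domains for a local focusing equation with partial confinement, at fixed frequency [11]. These works do not cover dipolar multipoles at fixed $N$, their ordering, or their instability.

Here we address these questions analytically. Our main tool is the magnetostatic variational principle [12], applied separately to each lobe. This is Neumann bracketing, and it is related to the reflection positivity of dipolar interactions [13]. Section II presents the model. Section III A treats arbitrary traps and contains the main results, and Sec. III B treats shallow traps. Section IV concludes. As in Ref. [7], the extended equation is taken as given, without microwave shielding or losses.

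## II. The model

We use the scaled equation of Ref. [7], normalized so that the density $n=|\psi|^2$ has integral $N$:

$$
i\partial_t\psi=\left[-\tfrac12\nabla^2+V+W\right]\psi,\qquad W=-bn+cPn+\gamma n^{3/2}, \tag{1}
$$

$$
V=\tfrac12\omega^2\rho^2+A_0e^{-\rho^2/\alpha^2},\qquad \omega,\alpha>0,\quad A_0\ge0. \tag{2}
$$

Here $(\rho,\theta,z)$ are cylindrical coordinates, $\gamma>0$ is the LHY coefficient, and $P$ is the Fourier multiplier $k_z^2/k^2$. The DDI kernel has transform $(4\pi/3)(3k_z^2/k^2-1)$, so

$$
b=4\pi(a_{\rm dd}-a),\qquad c=12\pi a_{\rm dd}.
$$

We take $a,a_{\rm dd}>0$. Then $b>0$ means $\epsilon_{\rm dd}=a_{\rm dd}/a>1$. The energy is

$$
H(\psi)=\int\left[\tfrac12|\nabla\psi|^2+Vn-\tfrac b2n^2+\tfrac{2\gamma}5n^{5/2}\right]d\mathbf r+\tfrac c2D(n), \tag{3}
$$

where $D(n)=\langle n,Pn\rangle\ge0$. The energy per particle is $E=H/N$.

We work in $X=\{\psi\in H^1(\mathbb R^3):\rho\psi\in L^2\}$. Since $-\frac b2n^2+\frac{2\gamma}5n^{5/2}\ge-Cn$, bounds on $H$ and $N$ bound the norm in $X$. The derivatives of $V$ of order two and higher are bounded, and the nonlinearity is energy-subcritical. The standard Strichartz contraction argument [8,14] therefore gives a unique global flow in $X$. It conserves $N$ and $H$ and is $C^2$ in the initial data.

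A stationary state $\psi=e^{-i\mu t}\phi$, with $0\ne\phi\in X$, satisfies

$$
\left[-\tfrac12\nabla^2+V+W\right]\phi=\mu\phi. \tag{4}
$$

Elliptic regularity gives $\phi\in H^2\cap C^2$ and $\rho^2\phi\in L^2$. Hence $\partial_z\phi\in X$, and $\phi$, $Pn$ and $W$ are continuous and vanish at infinity.

For $S\ge1$, the half-planes $\theta=j\pi/S$, which we call *walls*, divide space into sectors $K_1,\dots,K_{2S}$. Let $X_S$ consist of the functions in $X$ that are odd under reflection in every wall, and let $X_0=X$. The flow preserves $X_S$. Define

$$
E_S(N)=\inf\{H(\psi)/N:\ \psi\in X_S,\ \|\psi\|_2^2=N\}. \tag{5}
$$

Two properties of $H$ will be used repeatedly.

**Axial stretching.** For $\tau\ge1$, the function $\psi_\tau=\psi(x,y,z/\tau)$ contains $\tau N$ molecules, and

$$
D(n_\tau)=\tau\int\frac{k_z^2}{\tau^2k_\perp^2+k_z^2}\,|\hat n|^2d\mathbf k\le\tau D(n).
$$

By dominated convergence, $D(n_\tau)=o(\tau)$ as $\tau\to\infty$. With $T(\psi)=\frac12\|\partial_z\psi\|_2^2$, which is positive for $\psi\neq0$, we obtain

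$$
H(\psi_\tau)\le\tau H(\psi)-(\tau-\tau^{-1})T(\psi). \tag{6}
$$

In particular, $E_S(N)$ is nonincreasing in $N$.

**Cutting along the walls.** For a sector or the whole space $\Omega$, and real $s\in L^2(\Omega)$, set

$$
D_\Omega(s)=\sup_\Xi\int_\Omega\left(2s\,\partial_z\Xi-|\nabla\Xi|^2\right)d\mathbf r. \tag{7}
$$

The supremum is over real $\Xi$ with $\nabla\Xi\in L^2(\Omega)$, with no boundary condition. The maximizer $\Phi$ is unique up to a constant, and the integral equals $D_\Omega(s)-\int_\Omega|\nabla(\Xi-\Phi)|^2$. Enlarging $\Omega$, with $s$ extended by zero, cannot increase $D_\Omega$.

For $\Omega=\mathbb R^3$ we have $\nabla^2\Phi=\partial_zs$, $\partial_z\Phi=Ps$, and $D_\Omega=D$. For the density of a stationary state,

$$
\Phi=-\partial_zU,\qquad Pn=-\partial_z^2U,\qquad U=\frac1{4\pi|\mathbf r|}*n>0, \tag{8}
$$

and $U$ and $\Phi$ vanish at infinity.

If $s$ is even under the wall reflections, so is $\Phi$. Every trial function on a sector extends evenly to $\mathbb R^3$. Hence $\Phi$ is also the maximizer on each sector, and

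$$
D(s)=2S\,D_{K_j}(s). \tag{9}
$$

For general $s$, let $\Phi^{(j)}$ be the maximizer on $K_j$. Inserting the whole-space maximizer $\Phi$ into Eq. (7) on each sector gives

$$
\sum_jD_{K_j}(s)-D(s)=\sum_j\int_{K_j}|\nabla(\Phi-\Phi^{(j)})|^2d\mathbf r\ \ge0. \tag{10}
$$

Equality requires that the $\Phi^{(j)}$, up to constants, match across every wall.

## III. Analytical results

### A. The Gaussian hill of arbitrary height

#### 1. Stationary multipole states

**Theorem 1.** *If $\epsilon_{\rm dd}\le1$, there are no stationary states. If $\epsilon_{\rm dd}>1$, the following holds for every trap (2), every $S\ge0$ and every $N>0$.*

*(a) The infimum (5) is attained, and each minimizer solves Eq. (4).*

*(b) Up to a constant phase and an axial shift, each minimizer is real and even in $z$. For $S=0$ it is positive. For $S\ge1$ it vanishes exactly on the walls, so it has exactly $2S$ lobes of alternating sign.*

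*(c) The set of minimizers is orbitally stable in $X_S$.*

*Proof.* Nonexistence for $\epsilon_{\rm dd}\le1$ is proved in Appendix A. Let $b>0$.

*Binding.* Let $\lambda_S$ be the lowest eigenvalue of $-\frac12\nabla_\perp^2+V$ in the transverse symmetry class of $X_S$. Let $\psi$ be its eigenfunction times a smooth localized function of $z$, normalized to $N$. As $\tau\to\infty$,

$$
H(\tau^{-1/2}\psi_\tau)=\lambda_SN-\frac b{2\tau}\int n^2d\mathbf r+o(\tau^{-1}).
$$

Thus $E_S(N)<\lambda_S$.

*Compactness.* A minimizing sequence $\psi_\nu$ is bounded in $X$, and

$$
\tfrac b2\|\psi_\nu\|_4^4\ge\lambda_SN-H(\psi_\nu)
$$

stays away from zero. By Lions' lemma [15], some unit ball carries a fixed positive part of the norm of each $\psi_\nu$. The bound on $\rho\psi_\nu$ keeps these balls within a fixed distance of the axis. After axial shifts, a subsequence converges weakly and almost everywhere to $\phi\in X_S$, with $0<N_1=\|\phi\|_2^2\le N$.

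Put $w_\nu=\psi_\nu-\phi$. The local terms of $H$ split by the Brezis–Lieb lemma [15]. So does $D$, because $P$ is bounded on $L^2$, $\phi w_\nu\to0$ in $L^2$, and $|w_\nu|^2\rightharpoonup0$ in $L^2$. By the monotonicity of $E_S$,

$$
NE_S(N)=H(\phi)+\lim H(w_\nu)\ge H(\phi)+(N-N_1)E_S(N).
$$

Hence $H(\phi)\le N_1E_S(N)$. If $N_1<N$, Eq. (6) with $\tau=N/N_1$ gives $H(\phi_\tau)<NE_S(N)$, which is impossible.

Therefore $N_1=N$. The sequence converges in $L^2$, hence in $L^4$ and $L^5$, and convergence of the energy gives convergence in $X$. The derivative of $H$ at $\phi$ has the symmetry of $\phi$, so Eq. (4) holds in the whole space. This proves (a). Compactness and the conservation laws give (c) by the Cazenave–Lions argument [16].

*Nodes.* Replace $\phi$ by $|\phi|$ in $K_1$ and extend it oddly; for $S=0$, use $|\phi|$ everywhere. The density is unchanged and the kinetic energy does not increase, so the new function is a minimizer. The strong maximum principle gives $|\phi|>0$ in $K_1$. Equality of the kinetic energies then forces the phase of $\phi$ to be constant there.

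*Axial symmetry.* We use the reflection method of Refs. [8,17]. Choose the plane $z=0$ to bisect the norm. Let $\phi_\pm\in X_S$ be the even extensions of the two halves. Their potentials $\Phi_\pm$, given by Eq. (8), are odd in $z$. The function equal to $\Phi_+$ for $z>0$ and to $\Phi_-$ for $z<0$ is therefore admissible in Eq. (7), and

$$
2D(\phi^2)\ge D(\phi_+^2)+D(\phi_-^2).
$$

Thus $H(\phi_+)+H(\phi_-)\le2H(\phi)$. By minimality, equality holds. So $\phi_+$ is a minimizer, and $\Phi=\Phi_+$ for $z>0$.

The pairs $(\phi,\Phi)$ and $(\phi_+,\Phi_+)$ coincide in a half-space. Both solve Eq. (4), with $Pn=\partial_z\Phi$ and hence the same $\mu$, together with $\nabla^2\Phi=\partial_z\phi^2$. Their difference $Y$ obeys $|\nabla^2Y|\le C(|Y|+|\nabla Y|)$ locally. Unique continuation [18] gives $Y=0$, so $\phi$ is even. ∎

The cutoff at $S=6$ and the thresholds in $N$ found in Ref. [7] are therefore not limits on existence. From now on, $\epsilon_{\rm dd}>1$.

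**Theorem 2.** *For every trap (2) and every $N>0$,*

$$
E_0(N)<E_1(N)<E_2(N)<\cdots. \tag{11}
$$

*Each $E_S(N)$ is strictly decreasing in $N$.*

*Proof.* The last statement follows by applying Eq. (6) to a minimizer. An $S=1$ minimizer has nodes, whereas ground states have none, so $E_0<E_1$.

Let $S\ge1$, and let $\phi$ minimize in $X_{S+1}$. Take its lobe in $0<\theta<\pi/(S+1)$. Extend it by zero to $0<\theta<\pi/S$, and then oddly to $\psi\in X_S$. Put $\tau=(S+1)/S$.

The norm and each local energy term of $\psi$ are those of $\phi$ divided by $\tau$. Enlarging the sector cannot increase its dipolar energy, so Eq. (9) gives $D(|\psi|^2)\le D(|\phi|^2)/\tau$. The stretched function $\psi_\tau$ contains $N$ molecules, and Eq. (6) yields

$$
N\left[E_{S+1}(N)-E_S(N)\right]\ge\frac{2S+1}{(S+1)^2}\,T(\phi)>0.\qquad∎
$$

Thus the two-lobe state cannot be the ground state. It may lie below the four-droplet state obtained from the $S=0$ input in Ref. [7], but then both are excited states. The inversion estimate in the appendix of that work uses first-order perturbation theory in $A_0$ outside its range of validity.

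Appendix A also shows that $dE/dN<0$ along *every* differentiable family of stationary states. The rising parts of the $E(N)$ curves in Ref. [7] therefore cannot describe states localized on an infinite axis. A finite computational box is a possible explanation, which we have not checked.

#### 2. Axial shear and the perturbed evolution

Let $\phi$ be a real stationary state, and write $\psi=e^{-i\mu t}(\phi+v+iw)$ with $v,w$ real. The linearized equations are

$$
\partial_tv=L_-w,\qquad\partial_tw=-L_+v, \tag{12}
$$

$$
L_-=-\tfrac12\nabla^2+V+W-\mu,\qquad L_+=L_--2b\phi^2+3\gamma|\phi|^3+2c\,\phi P\phi .
$$

The quadratic part of $H-\mu N$ is $\langle v,L_+v\rangle+\langle w,L_-w\rangle$. Also, $L_-\phi=0$ and $L_+\partial_z\phi=0$.

A multipole vanishes on the walls, so its lobes can slide independently without leaving $X$. Given real numbers $f_1,\dots,f_{2S}$, define

$$
\phi^f=\phi(x,y,z+f_j),\qquad v_f=f_j\,\partial_z\phi\qquad\text{in }K_j .
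$$

Both functions belong to $X$. Moreover, $\|\phi^f\|_2=\|\phi\|_2$ and $\langle v_f,\phi\rangle=0$.

**Theorem 3.** *Let $S\ge1$, and let $\phi\in X_S$ be any real stationary state, not necessarily a minimizer. Unless all the $f_j$ are equal,*

$$
H(\phi^f)<H(\phi)\qquad\text{and}\qquad\langle v_f,L_+v_f\rangle<0. \tag{13}
$$

*In particular, the Hessian at fixed $N$ has at least $2S-1$ negative directions.*

*Proof.* The shifts leave all local terms of $H$ unchanged, as well as each $D_{K_j}$. By Eqs. (9) and (10),

$$
D(|\phi^f|^2)\le\sum_jD_{K_j}(n)=D(n).
$$

Suppose equality holds, and choose a wall with $f_j\ne f_{j+1}$. On that wall, $\Phi(z+f_j)-\Phi(z+f_{j+1})$ must be constant. Since $\Phi$ decays, it is periodic in $z$ there, and hence zero. By Eq. (8), $U$ is then constant on vertical lines in the wall. This contradicts $U>0$ and $U\to0$.

For the second inequality, let $f$ also denote the function equal to $f_j$ in $K_j$, and put $s=\partial_zn$. Test $L_+\partial_z\phi=0$ against $f^2\partial_z\phi\in X$. Its local terms coincide with those of $\langle v_f,L_+v_f\rangle$. Subtracting gives

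$$
\langle v_f,L_+v_f\rangle=\frac c2\left[D(fs)-\langle f^2s,Ps\rangle\right]
=\frac c2\Big[D(fs)-\sum_jD_{K_j}(fs)\Big]. \tag{14}
$$

The last step uses $\int_{K_j}sPs=D(s)/2S=D_{K_j}(s)$.

By Eq. (10), this expression is nonpositive. The maximizer for $fs$ on $K_j$ is $f_j\partial_z\Phi=f_jPn$. Equality would make $Pn$ constant, and hence zero, on a wall where $f$ jumps. Then $U$ would be affine on vertical lines in that wall, which again contradicts $U>0$ and $U\to0$. ∎

The multipole is thus the strict energy *maximum* over all relative axial positions of its lobes. No barrier separates it from $2S$ droplets far apart along the axis. This holds for any hill height, including the parameters of Ref. [7]. For a state even in $z$ the shear modes are odd, so imaginary-time propagation from an even input does not excite them.

A saddle of a Hamiltonian system need not be dynamically unstable. The next result gives a sufficient condition in terms of the one-body potential $V+W$. It is an index argument of the Jones–Grillakis type [19].

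**Theorem 4.** *Let $\phi$ be as in Theorem 3 and even in $z$. Suppose that, on functions odd in $z$, $L_-$ is invertible and its negative spectrum consists of $q<2S-1$ eigenvalues, counted with multiplicity. Then Eq. (12) has at least $2S-1-q$ independent modes growing as $e^{\sigma t}$ with $\sigma>0$, and $\phi$ is orbitally unstable in $X$. If $q=0$, the largest of these rates satisfies, for every $f\ne0$,*

$$
\sigma^2\ge-\frac{\langle v_f,L_+v_f\rangle}{\langle v_f,L_-^{-1}v_f\rangle}. \tag{15}
$$

*Proof.* Work on functions odd in $z$, and put $A(\sigma)=L_++\sigma^2L_-^{-1}$. The operator $B=L_+-L_-$ is bounded and relatively compact, because $\phi$ vanishes at infinity. The essential spectrum of $A(\sigma)$ therefore lies above a positive constant.

The min–max values $\varepsilon_l(\sigma)$ of $A(\sigma)$ are continuous. By Theorem 3, $\varepsilon_l(0)<0$ for $l\le2S-1$. On the positive spectral subspace of $L_-$, which has codimension $q$, we have $A(\sigma)\ge2\sigma-\|B\|$. So $\varepsilon_l(\sigma)>0$ for $l>q$ and large $\sigma$.

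Each $\varepsilon_l$ with $q<l\le2S-1$ therefore vanishes at some $\sigma>0$, and coinciding zeros add to the dimension of the kernel. If $A(\sigma)v=0$, then $e^{\sigma t}(v,\sigma L_-^{-1}v)$ solves Eq. (12).

For $q=0$, the trial function $v_f$ shows that $\varepsilon_1(\sigma)<0$ whenever $\sigma^2$ is below the right-hand side of Eq. (15). This proves the bound. Orbital instability is derived in Appendix B. ∎

### B. The shallow trap, $\omega\to0$

Let $H^0$ be the energy with $V=0$, and let $e(m)$ be its infimum per particle for $m$ molecules. For $\epsilon_{\rm dd}>1$ there is a finite self-binding threshold $N_*$ such that $e(m)<0$ exactly when $m>N_*$ [8]. Define

$$
B_S=\sum_{l=1}^{2S-1}\sin^{-3}\frac{\pi l}{2S},\qquad C_S=\sum_{l=1}^{S}\sin^{-5}\frac{\pi(2l-1)}{2S}.
$$

**Theorem 5.** *Fix the interaction constants, $\alpha$, $S\ge1$, and $N$ with $m=N/2S>N_*$. Let $\omega\to0$ with $A_0$ bounded. For all sufficiently small $\omega$, every minimizer in $X_S$ satisfies Theorem 4 with $q=0$. It has at least $2S-1$ growing modes and is orbitally unstable. The distance $R$ of its lobes from the axis and the largest growth rate obey*

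$$
\frac R{R_*}\to1,\qquad R_*^5=\frac{9a_{\rm dd}mB_S}{16\,\omega^2},\qquad
\liminf\frac\sigma\omega\ge\sqrt{\frac{3C_S}{B_S}}. \tag{16}
$$

The last constant does not depend on $N$, $a$, $a_{\rm dd}$, $\gamma$ or the hill. It equals $\sqrt3$ for $S=1$, and approximately $2.26$ and $3.12$ for $S=2$ and $3$. Both confinement regimes of Ref. [7], $A_0=(\alpha\omega)^2/2$ and $A_0>(\alpha\omega)^2/2$, are included.

The proof occupies the next two subsections. It suffices to prove the claims along a subsequence of any sequence of minimizers with $\omega\to0$. We take $\phi$ even in $z$ and positive in $K_1$. Write $u_j=\phi\,1_{K_j}$ and $n_j=u_j^2$.

#### 1. Stationary necklaces

*The lobes become free droplets.* Place a compactly supported approximate minimizer of $H^0$ in the middle of $K_1$, at distance $\omega^{-1/2}$ from the axis, and extend it oddly. This gives $\limsup H(\phi)\le Ne(m)$. On the other hand, Eq. (9) and $D_{K_1}(n_1)\ge D(n_1)$ give

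$$
H(\phi)\ge2S\,H^0(u_1)+\int Vn\,d\mathbf r .
$$

Thus $\int Vn\to0$, and $u_1$ is a minimizing sequence for $H^0$.

The compactness argument of Theorem 1 applies with $V=0$, with $\lambda_S$ replaced by $0>e(m)$, and with shifts in all directions. So $u_1(\mathbf p_1+\cdot)\to Q$ in $H^1$, where $Q>0$ is a free minimizer. Since $Q$ vanishes nowhere, the distance $\ell$ from $\mathbf p_1$ to the walls tends to infinity. Since $u_1$ is even in $z$, we may take $\mathbf p_1$ in the plane $z=0$, and $Q$ is even.

Let $\mathbf p_j\in K_j$ be the mirror images of $\mathbf p_1$, and put $R=|\mathbf p_1|$. Let $W_Q$ and $\mu_Q$ be the mean field and chemical potential of $Q$. The convergence just established gives

$$
W-\sum_jW_Q(\cdot-\mathbf p_j)\to0\quad\text{in }L^2+L^{5/3},\qquad\mu\to\mu_Q. \tag{17}
$$

Here $\mu_Q<e(m)<0$ by Eq. (A1).

*Decay.* Put $d(\mathbf r)=\min_j|\mathbf r-\mathbf p_j|$, which equals $|\mathbf r-\mathbf p_j|$ in $K_j$. A potential that is small in $L^2+L^{5/3}$ is small as a quadratic form on $H^1$. Also, $W_Q$ vanishes at infinity and $V\ge0$. So there is $c_0>0$ such that, for fixed large $L$ and small $\omega$,

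$$
\langle v,L_-v\rangle\ge c_0\|v\|_{H^1}^2\quad\text{if }v=0\text{ where }d<L. \tag{18}
$$

We now use Agmon's argument [20]. For bounded Lipschitz $F$,

$$
\langle F\phi,L_-F\phi\rangle=\tfrac12\int|\nabla F|^2\phi^2d\mathbf r .
$$

Take $F=\chi\exp(\eta\min\{d,M\})$, where $\chi=0$ for $d<L$, $\chi=1$ for $d>2L$, and $\eta^2<c_0/2$. Applying Eq. (18) and letting $M\to\infty$ gives

$$
\|e^{\eta d}\phi\|_{H^1}\le C \tag{19}
$$

uniformly in $\omega$. The inequality $-\frac12\nabla^2|\phi|\le(\mu-W)|\phi|$, with $W$ bounded in $L^2$, also bounds $\|\phi\|_\infty$ uniformly.

*Pair interactions.* Put $d_{jl}=|\mathbf p_j-\mathbf p_l|$. Cut off $n_j$ and $n_l$ smoothly at distance $d_{jl}/4$ from their centers. By Eq. (19), the discarded parts are exponentially small in $d_{jl}$, in both $H^1$ and $L^1$. Between the remaining parts, $P$ has the smooth kernel $-\partial_z^2(4\pi|\mathbf r|)^{-1}$. Expanding it about $\mathbf p_j-\mathbf p_l$ gives

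$$
c\langle n_j,Pn_l\rangle=\frac{3a_{\rm dd}m^2}{d_{jl}^3}[1+o(1)],\qquad
c\langle\partial_zn_j,P\partial_zn_l\rangle=\frac{27a_{\rm dd}m^2}{d_{jl}^5}[1+o(1)]. \tag{20}
$$

*The radius.* Lobes of equal sign form a regular $S$-gon. If $\mathbf p_1$ has polar angle $\theta_1$, its distances to the lobes of opposite sign are $2R\sin(\theta_1+\pi l/S)$, for $l=0,\dots,S-1$. The sum of any fixed negative power of these distances is convex in $\theta_1$ and symmetric about $\pi/2S$. It is therefore smallest for the regular $2S$-gon. Using $H^0(u_j)\ge me(m)$ and Eq. (20), we find

$$
H(\phi)-Ne(m)\ge[1-o(1)]\,G(R),\qquad G(R)=\frac{N\omega^2R^2}2+\frac{3a_{\rm dd}m^2SB_S}{8R^3}.
$$

The function $G$ has its minimum at $R_*$. As a trial state, place truncated and renormalized copies of $\pm Q$ on the regular $2S$-gon of radius $R_*$. The errors from the truncation and from the hill are exponentially small in $R_*$, so

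$$
H(\phi)-Ne(m)\le[1+o(1)]\,G(R_*).
$$

Since $G(xR_*)/G(R_*)=(3x^2+2x^{-3})/5$, the two bounds imply $R/R_*\to1$.

#### 2. The shear instability

*Positivity of $L_-$.* The operator $L_Q=-\frac12\nabla^2+W_Q-\mu_Q$ has essential spectrum $[|\mu_Q|,\infty)$. Its positive zero mode $Q$ is its simple ground state and is even in $z$. Hence $L_Q\ge g_0>0$ on odd functions.

Choose cutoffs, even in $z$, with $\chi_0^2+\sum_j\chi_j^2=1$. Let $\chi_j$ equal one within distance $L$ of $\mathbf p_j$ and vanish beyond distance $2L$. The localization formula [20] gives

$$
\langle v,L_-v\rangle\ge\sum_{j=0}^{2S}\langle\chi_jv,L_-\chi_jv\rangle-CL^{-2}\|v\|_2^2.
$$

Use Eq. (18) for $j=0$. For $j\ge1$ and odd $v$, Eq. (17) and $V\ge0$ bound the corresponding term below by $[g_0-o(1)]\|\chi_jv\|_2^2$. Fixing $L$ large, we obtain $L_-\ge g>0$ on odd functions, uniformly for small $\omega$. So Theorem 4 applies with $q=0$.

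*The growth rate.* Take $f_j=(-1)^j$, so that adjacent lobes move in opposite directions. Equations (14) and (20), with the convexity bound above, give

$$
-\langle v_f,L_+v_f\rangle=\frac c2\sum_{j<l}(f_j-f_l)^2\langle\partial_zn_j,P\partial_zn_l\rangle
\ge[1-o(1)]\,\frac{54a_{\rm dd}m^2SC_S}{(2R)^5}. \tag{21}
$$

For the denominator in Eq. (15), note that $L_-(z\phi)=-\partial_z\phi$. Let $\zeta$ be a smooth function, even in $z$, with uniformly bounded derivatives. Choose it equal to $f_j$ within distance $\ell/2$ of $\mathbf p_j$, and zero where $d\ge\ell$.

By Eq. (19), $L_-(-\zeta z\phi)=v_f+o(1)$ in $L^2$. Since $\|L_-^{-1}\|\le1/g$ on odd functions,

$$
\langle v_f,L_-^{-1}v_f\rangle=-\int z\phi\,\partial_z\phi\,d\mathbf r+o(1)=Sm+o(1).
$$

Equations (15) and (21) now yield

$$
\sigma^2\ge[1-o(1)]\,\frac{27a_{\rm dd}mC_S}{16R^5}=[1-o(1)]\,\frac{3C_S}{B_S}\,\omega^2.
$$

This completes the proof of Theorem 5. ∎

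## IV. Conclusion

In a transverse trap with $\epsilon_{\rm dd}>1$, dipolar multipoles exist at every order and every molecule number, and their energies increase strictly with the order. They are stable as long as their nodal planes are enforced by symmetry. Without that constraint they are saddles: a central hill can keep the lobes apart radially, but it creates no barrier against their sliding along the axis.

Theorems 1–3 hold for all traps of the form (2). Dynamical instability has been proved under the one-body condition of Theorem 4, and we have verified that condition for self-bound lobes in shallow traps. We have not verified it at the values $\omega=1$, $A_0=30$ of Ref. [7], where our instability result is energetic only. Counting the $z$-odd levels of $V+W$ below $\mu$ for the computed states would test the condition there. Whether spectrally stable multipoles exist when it fails remains open.

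## Appendix A: The axial virial identity

Multiply Eq. (4) by $2\xi(z)\partial_z\phi^*$, where $\xi=L\tanh(z/L)$. Take the real part and integrate by parts. For the dipolar term, use

$$
\int\xi\,(Pn)\,\partial_zn=\int\xi\,\partial_z\Phi\,\nabla^2\Phi=\frac12\int\xi'\left(|\nabla_\perp\Phi|^2-|\partial_z\Phi|^2\right).
$$

The result is

$$
\int\xi'\Big[\tfrac12|\partial_z\phi|^2-\tfrac12|\nabla_\perp\phi|^2-(V-\mu)n+\tfrac b2n^2-\tfrac{2\gamma}5n^{5/2}+\tfrac c2\left(|\nabla_\perp\Phi|^2-|\partial_z\Phi|^2\right)\Big]d\mathbf r=0.
$$

The bracket is integrable, and $\xi'\to1$ boundedly as $L\to\infty$. Since $D(n)=\|\nabla\Phi\|_2^2$, we obtain

$$
H-\mu N=\|\partial_z\phi\|_2^2+c\|\nabla_\perp\Phi\|_2^2>0. \tag{A1}
$$

The derivation also holds for $V=0$. Along a differentiable family of stationary states, $dH=\mu\,dN$, so $dE/dN=(\mu-E)/N<0$.

Multiplying Eq. (4) by $\phi^*$ instead gives

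$$
H-\mu N=\frac b2\int n^2-\frac c2D(n)-\frac{3\gamma}5\int n^{5/2}.
$$

For $b\le0$ this is negative, contradicting Eq. (A1). Hence no stationary state exists for $\epsilon_{\rm dd}\le1$.

## Appendix B: From growing modes to orbital instability

We adapt the argument of Henry and of Shatah and Strauss [21]. All norms are those of $X$ or its complexification. Let $\mathcal T$ be the time-one map of Eq. (1), multiplied by $e^{i\mu}$. It fixes every point of the orbit $\mathcal O$ of $\phi$ under phase changes, axial shifts and rotations about the axis. Moreover,

$$
\mathcal T(\phi+w)=\phi+\mathcal Mw+O(\|w\|^2).
$$

The real-linear operator $\mathcal M$ has the eigenvalue $e^\sigma$, so its spectral radius $\Lambda$ exceeds one. Its complexification has an approximate eigenvalue $\beta$ with $|\beta|=\Lambda$.

Given an integer $J$, choose a unit vector $y$ such that

$$
\|\mathcal M^ly-\beta^ly\|\le\frac{\Lambda-1}{4(\Lambda+1)}\Lambda^l\qquad(l\le J+1).
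$$

Choose its phase so that $\|\mathrm{Re}[(\beta-1)\beta^Jy]\|\ge(\Lambda-1)\Lambda^J/\sqrt2$. Put $w_0=\delta\Lambda^{-J}\mathrm{Re}\,y$ and $\phi+w_l=\mathcal T^l(\phi+w_0)$.

We have $\|\mathcal M^l\|\le C\Lambda^{3l/2}$ and

$$
w_l-\mathcal M^lw_0=\sum_{j<l}\mathcal M^{l-1-j}\,O(\|w_j\|^2).
$$

For small $\delta$, independent of $J$, induction on $l\le J+1$ gives

$$
\|w_l\|\le2\delta\Lambda^{l-J},\qquad\|w_l-\mathcal M^lw_0\|\le C'\delta^2\Lambda^{2(l-J)}.
$$

It follows that $\|w_{J+1}-w_J\|\ge\delta(\Lambda-1)/4$.

The map $\mathcal T$ fixes $\mathcal O$ pointwise and, by symmetry, is uniformly Lipschitz near it. The distance from $\phi+w_J$ to $\mathcal O$ is therefore at least a constant times $\delta$. Since $\|w_0\|\to0$ as $J\to\infty$, the state is orbitally unstable.
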